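# Exact relations between velocity, pressure, density and entropy intermittency in compressible turbulent flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact constraints on structure functions of every order $p\ge1$ in a turbulent ideal gas. They hold at any Mach number and for any conservative dissipation mechanism. For the velocity field, we prove that its exponents never exceed those of the pressure. Below saturation, compressive motions are negligible at small scales if and only if this inequality is strict. For the density field, we prove that fronts which dominate those of the velocity are entropy fronts, with the same saturation exponent. We also determine all possible sets of saturation exponents.

---

Velocity increments in fully developed turbulence scale with anomalous exponents [1]. In a compressible fluid, the pressure, density and entropy have exponents as well. Benzi et al. [2] measured them in an inviscid simulation at Mach number $0.3$ and reached two conclusions. First, neither weak compressibility nor numerical dissipation changes the velocity exponents. Second, the density forms fronts without shocks, with exponents saturating at $1.62\pm0.10$ for density and pressure and at $1.00\pm0.10$ for entropy. Later simulations showed that the compressive part of the velocity can have its own scaling [3], and that the Mach number alone does not determine its importance [4].

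The usual interpretation rests on linearization or low Mach number expansions. These give the vortical, acoustic and entropy modes [5], acoustic equipartition [6], and the possibility that entropy dominates the density fluctuations [7]. The rigorous analyses that we know take the regularity of the thermodynamic fields as a separate hypothesis [8–11]. In incompressible flow the pressure inherits regularity from the velocity through a Poisson equation [12], but a gas has no such equation. In this letter we show that the exponents are nevertheless tied together by the full nonlinear dynamics.

We consider weak solutions of

$$\partial_t\rho+\nabla\cdot(\rho v+J)=0,\tag{1}$$

$$\partial_t(\rho v)+\nabla\cdot[(\rho v+J)v+\sigma]+\nabla P=F,\tag{2}$$

$$\partial_tE+\nabla\cdot\big[(E+P)v+\tfrac12|v|^2J+\sigma v+Q\big]=v\cdot F+H,\tag{3}$$

where $E=P/(\gamma-1)+\rho|v|^2/2$, $\gamma>1$, and the divergence acts on the first index. Here $F$ is the force and $H$ is a heat source. The dissipative fluxes $J,\sigma,Q$ are arbitrary. They may be viscous and thermal fluxes, or the difference between the fluxes of a conservative numerical scheme and the Euler fluxes.

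The flow occupies the unit three-dimensional torus during a time interval $I$ of length at least $1$. We choose units in which

$$\Lambda^{-1}\le\rho,\,P\le1,\qquad |v|\le M\le\Lambda .$$

The sound speed is then of order one, and $M$ measures the peak Mach number. We assume no stationarity, isotropy or entropy condition. The entropy is $S=\ln(P/\rho^\gamma)$, and $v^d=\nabla\Delta^{-1}\nabla\cdot v$ is the dilatational velocity.

Fix $1\le p<\infty$ and let $\|f\|=\langle|f|^p\rangle^{1/p}$. The average is over volume and time and, if desired, over an ensemble obeying the same bounds. Define

$$\omega_f(r)=\sup_{|y|\le r}\|f(x+y,t)-f(x,t)\|,\qquad \Omega_f(r)=\sup_{|y|,|s|\le r}\|f(x+y,t+s)-f(x,t)\|.$$

Expressions involving a time $t+s\notin I$ are set to zero. Both moduli grow by at most a factor $1+\lambda$ when $r$ is multiplied by $\lambda$. The exponent of $f$ at order $p$ is the supremum of the $e\in[0,p]$ for which $\omega_f(r)^p=O(r^e)$ as $r\to0$. We write $\zeta_p,\zeta^d_p,\pi_p,z_p,h_p$ for the exponents of $v,v^d,P,\rho,S$.

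We also use filters. For a kernel $K$, put $K^{(r)}(y)=r^{-3}K(y/r)$. Let $\varphi\ge0$ be a Schwartz function of integral one with $\hat\varphi$ supported in $|k|\le1$. Let $\psi$ be a Littlewood–Paley kernel with $\hat\psi$ supported in $1/2\le|k|\le2$. Set $\bar f_R=\varphi^{(R)}*f$ and, for dyadic $r=2^{-j}\le1$, $f_r=\psi^{(r)}*f$. The following bounds are standard [13]:

$$\|f_r\|+r\|\nabla f_r\|+r^2\|\nabla^2f_r\|+\|f-\bar f_r\|+r\|\nabla\bar f_r\|\lesssim\omega_f(r),\tag{4}$$

$$\omega_f(r)\lesssim\sum_\ell\min(1,r/\ell)\|f_\ell\|,\qquad \|\nabla\bar f_R\|\lesssim\sum_{\ell\ge R/2}\|f_\ell\|/\ell,\tag{5}$$

with sums over dyadic $\ell$. For $0<\alpha<1$, it follows that $\omega_f=O(r^\alpha)$ is equivalent to $\|f_r\|=O(r^\alpha)$. Smooth Fourier multipliers are bounded on each band. In particular $r^2\|\Delta P_r\|\lesssim\|P_r\|$, and $r\|\nabla\cdot v_r\|$ is comparable to $\|v^d_r\|\lesssim\|v_r\|$.

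The central issue is when compressibility can affect the velocity statistics in the inertial range. We answer it first scale by scale. Put

$$\mathcal D=\big\|M|J|+|\sigma|+|Q|\big\|,\qquad \mathcal F=\big\||F|+|H|\big\|,\qquad \mu=M+\operatorname{osc}\rho+\operatorname{osc}P,$$

where $\operatorname{osc}f$ is the diameter of the range of $f$. We assume that $\mathcal D$ and $\mathcal F$ are finite.

**Theorem 1.** *Let $0<\alpha<1$ and*

$$W(r)=\sup_{R\ge r}(r/R)^\alpha\omega_v(R)+\mathcal D+r^\alpha\mathcal F,\qquad \mathcal E(r)=\mu W(r)+\mathcal D+r\mathcal F .$$

*For every dyadic $r$,*

$$\|P_r\|+\Omega_v(r)\le CW(r),\tag{6}$$

$$\|v^d_r\|\le C\big[\|P_r\|+\mathcal E(r)\big],\qquad \|P_r\|\le C\big[\|v^d_r\|+\mathcal E(r)\big].\tag{7}$$

*The constant $C$ depends only on $\gamma,\Lambda,\alpha$.*

The dissipation mechanism enters only through the number $\mathcal D$, and the constant is uniform as $M\to0$. Suppose, for example, that for some $\varepsilon\le1$ and all $r\ge\eta$,

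$$\omega_v(r)\le Ar^\alpha,\quad \|P_r\|\le\varepsilon Ar^\alpha,\quad \mathcal D\le\varepsilon A\eta^\alpha,\quad \mathcal F\le\varepsilon A .$$

By (7) and (5), deleting all dilatational bands above $\eta$ changes the $p$th root of any velocity structure function, longitudinal or transverse, by at most $C(\varepsilon+\mu)Ar^\alpha$. This is a quantitative form of the insensitivity to weak compressibility seen in [2], uniform over the inertial range.

For the inviscid equations we obtain a necessary and sufficient condition, with no smallness assumption. By an *Euler flow* we mean a solution as above with $J=\sigma=Q=0$ and bounded $F,H$. This includes every strong limit of such solutions in which the dissipative fluxes vanish and the sources stay bounded.

**Theorem 2.** *Every Euler flow has the following properties at each order $p\ge1$.*

*(i) $\pi_p\ge\zeta_p$ and $\zeta^d_p\ge\zeta_p$.*

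*(ii) If $0<\zeta_p<\min(p,\zeta_{2p})$, then either*

$$\text{(A)}\quad\pi_p=\zeta^d_p=\zeta_p,\qquad\text{or}\qquad\text{(B)}\quad\pi_p>\zeta_p\ \text{ and }\ \zeta^d_p>\zeta_p .$$

*(iii) With $\chi_p=\frac12[\zeta_{2p}+\min(z_{2p},\zeta_{2p})]$,*

$$\min(\pi_p,\chi_p)=\min(\zeta^d_p,\chi_p).\tag{8}$$

In case (A), compressive motions scale like the full velocity. In case (B), the $p$th roots of the structure functions of $v$ and of its solenoidal part differ by a power of $r$ strictly higher than $\zeta_p/p$. The pressure exponent alone tells which case occurs.

The function $\zeta_p$ is concave by Hölder's inequality and nondecreasing because $v$ is bounded. Hence $\zeta_p<\zeta_{2p}$ fails only if the velocity has already saturated at order $p$. Equation (8) extends acoustic equipartition to the exponents of all orders. For Kolmogorov scaling of both $v$ and $\rho$, its threshold is the incompressible pressure exponent $\chi_p=2p/3$.

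The closest earlier result is Theorem 4 of Drivas and Eyink [10], which allows a general equation of state. It assumes spatial Besov regularity of velocity, density and internal energy, and gives the velocity the smallest of the three exponents in space-time. For an ideal gas, (6) and (18) below need only the velocity hypothesis. They give velocity and internal energy the full velocity exponent in space-time, however rough the density is.

We now prove these statements. The symbol $\lesssim$ hides a constant depending on $\gamma,\Lambda$ and, where it appears, $\alpha$. For a constant vector $u$, set $w=v-u$ and $D=\partial_t+u\cdot\nabla$. Linear combinations of (1)–(3) give

$$D\rho+\nabla\cdot(\rho w+J)=0,\tag{9}$$

$$D(\rho w)+\nabla P+\nabla\cdot[(\rho w+J)w+\sigma]=F,\tag{10}$$

$$D\Big[P+\tfrac{\gamma-1}2\rho|w|^2\Big]+\nabla\cdot(\gamma Pw)+(\gamma-1)\nabla\cdot\Big[\tfrac12|w|^2(\rho w+J)+\sigma w+Q\Big]=(\gamma-1)(w\cdot F+H).\tag{11}$$

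In (10) and (11) the density always multiplies $w$. This property of the ideal gas also underlies pressure equilibrium at contact discontinuities in numerical schemes [14]. We exploit it in frames that move with the filtered velocity, an idea borrowed from [15].

Fix a dyadic $r$ and a scale $R\in[r,1]$. For each base point $(x,t)$, choose

$$u=\bar v_R(x,t),\qquad f^0=\bar f_R(x,t),\qquad X_s=x+su .$$

Since $|\nabla\bar v_R|\lesssim1/R$, there is $\theta=\theta(\Lambda)\le1/4$ such that, for $|s|\le\theta R$, the map $x\mapsto X_s$ is a diffeomorphism with Jacobian at least $1/8$. Composition with it therefore increases norms by at most a factor $8$. For such $s$, and at every order,

$$\|f(X_s+y,t+s)-f^0\|\lesssim(1+|y|/R)\,\Omega_f(R).\tag{12}$$

To see this, first replace $f(X_s+y,t+s)$ by $\bar f_R(X_s,t+s)$. This costs $\omega_f(|y|)+\omega_f(R)$. Next move $X_s$ to $x$ along the segment, which costs $|s|M\|\nabla\bar f_R\|\lesssim\omega_f(R)$. Finally move $t+s$ to $t$, which costs $\Omega_f(R)$.

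For a Schwartz kernel $K$, write $[K;G](s)=(K^{(r)}*G)(X_s,t+s)$, holding $u,\rho^0,P^0$ fixed in the convolution. If $G$ is one of the three quantities under $D$ in (9)–(11), then $\frac d{ds}[K;G]=[K;DG]$. The integrated form of this identity holds for each $s$ and almost every base point, because the equations are tested against a smooth kernel. A spatial derivative can be moved onto $K$ at the cost of a factor $1/r$.

Let a prime on $\Omega$ denote the modulus of order $2p$, and define

$$\Gamma_f(R)=\min\{(\operatorname{osc}f)\,\Omega_v(R),\ \Omega'_f(R)\,\Omega'_v(R)\},\qquad N(R)=\Gamma_v(R)+\Gamma_P(R)+\mathcal D+R\mathcal F .$$

By (12) and the inequalities of Minkowski and Hölder, $\|[K;G]\|\lesssim\Omega_v(R)$ if $|G|\lesssim|w|$. Likewise $\|[K;G]\|\lesssim\Gamma_f(R)$ if $|G|\lesssim|f-f^0||w|$.

We follow three quantities along the moving frame:

$$a(s)=P_r(X_s,t+s),\qquad b(s)=r\,\nabla\cdot v_r(X_s,t+s),\qquad m(s)=\sum_i[\Theta_i;\rho w_i](s).$$

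Here $\hat\Theta(k)=\hat\psi(k)k/(i|k|^2)$, so that $\sum_i\Theta_i^{(r)}*\partial_iP=P_r/r$. The kernel $\Theta$ has zero mean and sees only the dilatational part of a vector field. Writing $\rho=\rho^0+(\rho-\rho^0)$, we obtain

$$\|m\|\lesssim\min\{\Omega_v(R),\ \|v^d_r\|+\Gamma_\rho(R)\}.$$

Now test (11) with $\psi$, writing $P=P^0+(P-P^0)$ in the flux $\gamma Pw$. Test (10) with $\Theta$ and with $\nabla\psi$. The result is

$$\frac d{ds}(a+e_1)=\frac{-\gamma P^0b+e_2}r,\qquad \frac{dm}{ds}=\frac{-a+e_3}r,\qquad \frac d{ds}(\rho^0b+e_4)=\frac{e_5}r .\tag{13}$$

The term $e_1$ comes from $\rho|w|^2$, and $e_4$ from $(\rho-\rho^0)w$. The terms $e_2,e_3,e_5$ collect the nonlinear fluxes, dissipative fluxes and sources, and $e_5$ also contains $-r^2\Delta P_r$. Since $|w|\le2M$, we have, uniformly for $|s|\le\theta R$,

$$\|e_1\|+\|e_2\|+\|e_3\|\lesssim N(R),\qquad \|e_4\|\lesssim\Gamma_\rho(R),\qquad \|e_5\|\lesssim\|P_r\|+N(R).$$

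We average (13) over $0\le s\le\tau$ when $t$ lies in the first half of $I$. In the second half we use $-\tau\le s\le0$, with identical estimates.

First take $\tau=\theta R$. By the second equation, the mean of $a$ has norm $\lesssim(r/R)\sup_s\|m\|+N(R)$. By the first, $\|a(s)-a(0)\|\lesssim(R/r)[\|v^d_r\|+N(R)]$. Since $a(0)=P_r(x,t)$,

$$\|P_r\|\lesssim\frac rR\min\{\Omega_v(R),\ \|v^d_r\|+\Gamma_\rho(R)\}+\frac Rr\big[\|v^d_r\|+N(R)\big].\tag{14}$$

Next take $R=r$ and $\tau=\theta\ell$, with any $0<\ell\le r$. By the first equation and $P^0\ge1/\Lambda$, the mean of $b$ has norm $\lesssim(r/\ell)[\|P_r\|+N(r)]$. We bound $b(s)-b(0)$ in two ways. The third equation and $\rho^0\ge1/\Lambda$ give the bound $\Gamma_\rho(r)+\|P_r\|+N(r)$. Alternatively, moving $X_s$ to $x$ and then $t+s$ to $t$ gives, by (4), the bound $(\ell/r)\omega_v(r)+\Omega_v(\ell)\lesssim\Omega_v(\ell)$. Hence

$$\|v^d_r\|\lesssim\frac r\ell\big[\|P_r\|+N(r)\big]+\min\{\Omega_v(\ell),\ \Gamma_\rho(r)\}.\tag{15}$$

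These estimates still contain time increments of the velocity, which we must remove. Let $R=\lambda r$ with $\lambda\ge2$, now allowing $R>1$. Keep $u=\bar v_R(x,t)$ and put

$$g(s)=\bar v_R(x,t+s)-u,\qquad g^*=\sup_{|s|\le r}\|g(s)\|<\infty .$$

At the point $(x+y,t+s)$, the field $w$ differs from $g(s)$ by a term of norm $\lesssim(1+|y|/R)\omega_v(R)$. So the filtered momentum $\overline{(\rho w)}_R(x,t+s)$ equals $\bar\rho_R\,g(s)$, up to an error of norm $\lesssim\omega_v(R)$. At fixed $x$, equation (10) reads

$$\partial_t(\rho w)+\nabla\cdot[(\rho v+J)w+\sigma]+\nabla P=F .$$

Filter this at scale $R$ and integrate from $t$ to $t+s$. Using $g(0)=0$ and $\bar\rho_R\ge1/\Lambda$, we find

$$g^*\lesssim\omega_v(R)+\lambda^{-1}\big[g^*+\omega_v(R)+\mathcal D\big]+r\|\nabla\bar P_R\|+r\mathcal F .$$

For $\lambda$ above a constant depending on $\Lambda$, the term $\lambda^{-1}g^*$ is absorbed on the left. Since $\Omega_v(r)\lesssim g^*+\omega_v(R)$, (5) gives

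$$\Omega_v(r)\lesssim\omega_v(\lambda r)+\mathcal D+r\mathcal F+\sum_{\ell\ge\lambda r/2}\frac r\ell\,\|P_\ell\|,\tag{16}$$

with a constant independent of $\lambda$. On the other hand, (14) with $R=r$ and $\Gamma_f\lesssim\Omega_v$ gives

$$\|P_r\|\lesssim\Omega_v(r)+\mathcal D+r\mathcal F .\tag{17}$$

The pair (16), (17) can be closed because (16) contains the pressure only at larger scales, and with a small weight. Fix a dyadic $r_0$ and set

$$A=r_0^{-\alpha}W(r_0),\qquad Y=\max_{r_0\le\ell\le1}\ell^{-\alpha}\|P_\ell\| .$$

For dyadic $r\ge r_0$, (16) yields $\Omega_v(r)\lesssim(\lambda^\alpha A+\lambda^{\alpha-1}Y)r^\alpha$. Then (17) yields $Y\lesssim\lambda^\alpha A+\lambda^{\alpha-1}Y$. Since $\alpha<1$, a large fixed $\lambda$ gives $Y\lesssim A$, and therefore also $\Omega_v(r_0)\lesssim Ar_0^\alpha$. This is (6).

Finally, $\Gamma_v+\Gamma_P+\Gamma_\rho\lesssim\mu\,\Omega_v\lesssim\mu W$. Thus (14) and (15), with $R=\ell=r$, give (7). Theorem 1 is proved.

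We turn to Theorem 2. Write $f\preceq r^e$ if $f=O(r^{e'})$ for every $e'<e$, and let $\beta=\zeta_p/p$. For $0<\alpha<\beta$ we have $W(r)=O(r^\alpha)$. Hence (6) gives $\Omega_v\preceq r^\beta$ and $\pi_p\ge\zeta_p$; for $\beta=0$ both are trivial. The bound $\|v^d_r\|\lesssim\omega_v(r)$ completes (i).

To estimate the nonlinear terms, test (9) and (11) with $\varphi$ at $R=r$. For $f=\rho$ or $P$ and $|s|\le\theta r$, this gives

$$\|\bar f_r(X_s,t+s)-\bar f_r(x,t)\|\lesssim\Omega_v(r)+r\mathcal F .$$

Moving $X_s$ to $x$ and removing the filter costs $\omega_f(r)$, so

$$\Omega_f(r)\lesssim\omega_f(r)+\Omega_v(r)+r\mathcal F,\qquad f=\rho,P .\tag{18}$$

Applying (6) and (18) at order $2p$, we obtain

$$N(r)\preceq r^n\quad\text{with } n=\min(1,\zeta_{2p}/p),\qquad \Gamma_\rho(r)\preceq r^{\chi_p/p}.$$

With $R=\ell=r$, (14) and (15) now give $\pi_p\ge\min(\zeta^d_p,\chi_p)$ and $\zeta^d_p\ge\min(\pi_p,\chi_p)$. Here we used $\chi_p\le\zeta_{2p}$ and $\pi_p,\zeta^d_p\le p$. This proves (iii).

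For (ii), the hypothesis says $0<\beta<n\le1$. Suppose first that $\pi_p>\zeta_p$, so that $\beta'=\min(\pi_p/p,n)>\beta$. Take $\ell=r^{1+\kappa}$ in (15), with $\kappa=(\beta'-\beta)/(1+\beta)$. Then $\|v^d_r\|\preceq r^{\beta'-\kappa}+r^{(1+\kappa)\beta}$, and the two powers are equal. Thus

$$\frac{\zeta^d_p}p\ge\beta\,\frac{1+\beta'}{1+\beta}>\beta .$$

Conversely, suppose that $\zeta^d_p>\zeta_p$. Taking $R=r^{1-\kappa}$ in (14) gives

$$\|P_r\|\preceq r^{\beta+\kappa(1-\beta)}+r^{\zeta^d_p/p-\kappa}+r^{n-\kappa(1+n)} .$$

For small $\kappa>0$ all three powers exceed $\beta$, so $\pi_p>\zeta_p$. Together with (i), this proves (ii). No regularity of the density was used in this step.

We next consider the density and the entropy. The exponents of bounded fields are nondecreasing in $p$, so they have limits $\zeta_\infty,\pi_\infty,z_\infty,h_\infty$, possibly infinite. In the multifractal description used in [2], a finite limit is the codimension of the fronts of that field. Let $\delta$ denote a spatial increment over a distance $r$.

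**Theorem 3.** *(i) In every Euler flow, the smallest of $\pi_p,z_p,h_p$ is attained at least twice, and*

$$\min(z_p,\zeta_p)=\min(h_p,\zeta_p).\tag{19}$$

*(ii) If $z_\infty$ or $h_\infty$ is smaller than $\zeta_\infty$, then $z_\infty=h_\infty$. Moreover, for every $\varepsilon>0$,*

$$\operatorname{Prob}\big(|\gamma\,\delta\ln\rho+\delta S|>\varepsilon\big)=o(r^{h_\infty}).\tag{20}$$

*(iii) Four numbers $\zeta,\pi,z,h\in(0,\infty]$ are the limiting exponents of an ensemble of Euler flows if and only if $\zeta\le\pi$ and the smallest of $\pi,z,h$ is attained at least twice. The ensemble can be chosen to have exponents $\min(p,\zeta)$, $\min(p,\pi)$, $\min(p,z)$, $\min(p,h)$ at every order.*

So fronts that dominate those of the velocity occur at constant pressure. Across them, the jump of $\ln\rho$ is $-1/\gamma$ times the jump of $S$, apart from negligibly rare events. Part (iii) shows that no further relation holds among these four exponents at a single order.

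For (i), note that $\delta S=\delta\ln P-\gamma\,\delta\ln\rho$ and that the logarithm is bi-Lipschitz on $[1/\Lambda,1]$. Each of $\omega_P,\omega_\rho,\omega_S$ is therefore bounded by a constant times the sum of the other two. So each of the three exponents is at least the smaller of the other two. Combining this with $\pi_p\ge\zeta_p$ gives (19).

Under the hypothesis of (ii), (19) forces $z_p=h_p$ for all large $p$. Choose $p$ with $\zeta_p>h_\infty$. Markov's inequality bounds the probability in (20) by $C\varepsilon^{-p}\omega_P(r)^p\preceq r^{\zeta_p}$, which proves (ii).

Necessity in (iii) follows by letting $p\to\infty$. For sufficiency we use four smooth, steady, unforced flows close to the state $\rho=P=1/2$, $v=0$. Two of them are columnar vortices. Each has a small azimuthal velocity $V(\varrho)$, supported at distances $1/8<\varrho<1/4$ from an axis, and its pressure solves $dP/d\varrho=\rho V^2/\varrho$ with $P=1/2$ outside.

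| Flow | Nonconstant fields | Parameter $\kappa$ |
|---|---|---|
| Shear flow with uniform $\rho,P$ | $v$ | $\zeta$ |
| Gas at rest with uniform $P$ | $\rho,S$ | $\max(z,h)$ |
| Vortex with uniform $\rho$ | $v,P,S$ | $\max(\pi,h)$ |
| Vortex with uniform $S$ | $v,P,\rho$ | $\max(\pi,z)$ |

If $U(x)$ is one of these flows, then $U(2^jx)$ is also a steady solution. Give it a probability proportional to $2^{-j\kappa}$, $j\ge0$. For each of its nonconstant fields and small $r$,

$$C^{-1}r^\kappa\le\omega_f(r)^p\le C\sum_j2^{-j\kappa}\min(1,2^jr)^p .$$

The lower bound comes from the single term with $1\le2^jr<2$. The exponent is therefore $\min(p,\kappa)$.

Now mix the four ensembles with the uniform state, omitting any with $\kappa=\infty$. Each field acquires the smallest $\kappa$ among the rows in which it appears. For the pressure this is $\max(\pi,\min(z,h))$, which equals $\pi$ because the minimum is attained twice. Density and entropy are treated in the same way. For the velocity it is $\zeta$, since $\zeta\le\pi$. Theorem 3 is proved.

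Examples also show that Theorem 2 is sharp. A vortex ensemble with $\kappa<p$ has $\pi_p=\zeta_p=\zeta_{2p}=\kappa$, while $v^d=0$. So the condition $\zeta_p<\zeta_{2p}$ cannot be dropped.

To realize case (A), let $c=\sqrt\gamma$, take $\varepsilon$ small, and set

$$v=(V,0,0),\quad V=\varepsilon2^{-j/2}\sin\!\big(2\pi2^j(x_1-ct)\big),\quad \rho=\frac c{2(c-V)},\quad P=\frac{1+cV}2 .$$

Substitution shows that this is an Euler flow with $F=0$ and $H=\frac{c(\gamma+1)}{4(\gamma-1)}\partial_1(V^2)$, which is bounded uniformly in $j$. With probabilities proportional to $2^{-j\kappa}$ and $p>2\kappa$, we get $\pi_p=\zeta^d_p=\zeta_p=p/2+\kappa$. Steady shear flows with the same amplitudes and probabilities realize case (B).

Let us compare these relations with the measurements of [2]. For $p\le3$, the reported pressure and density exponents exceed those of the velocity. If these slopes persist to small scales, the flow is in case (B), which accounts for the unimportance of compressive motions at these orders.

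The reported high-order values, $\pi_\infty=z_\infty\simeq1.62$ and $h_\infty\simeq1.00$, cannot all persist, because their minimum is attained only once. This observation needs only the equation of state. The dynamics adds that $\pi_\infty\simeq1.62$ would force $\zeta_p\le1.62$ at all orders, within the error bars. Incompressible simulations instead give high-order exponents of about $2$ or more [16].

There is no conflict with slopes measured over a finite range, since the inequalities also involve amplitudes. A crossover must, however, occur if the range is extended indefinitely. If the velocity keeps its incompressible exponents and $h_\infty\simeq1$, then $z_\infty=h_\infty$. Density and entropy fronts then have the same dimension, close to $2$, rather than the two different dimensions inferred in [2].

In summary, we have shown that in an ideal gas with bounded fields and no vacuum the pressure is at least as regular as the velocity. Scale by scale, it is comparable to the dilatational velocity, up to nonlinear, forcing and dissipative corrections, with constants independent of the Mach number and of the dissipation mechanism. For a rough velocity field below saturation, compressive motions are asymptotically negligible exactly when $\pi_p>\zeta_p$. Density and entropy share every exponent that lies below the velocity exponent.

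We have not computed $\zeta_p$, nor proved that the solenoidal exponents in case (B) take the same values as in incompressible Navier–Stokes turbulence. That part of the universality conjecture of [2] remains open.
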